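\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[margin=27mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Short Proofs for $(\sum,\max)$-Value Matroid Partitioning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper concerns the problem of splitting a weighted matroid into $k$ nonempty independent sets so as to minimize the sum of their maximum weights.
Kawase, Kimura, Makino, and Sumita proved that this problem is strongly NP-hard and has a PTAS.
We give simpler proofs of both statements.
Hardness follows from vertex cover, with one triangle gadget per edge.
The PTAS searches a geometric grid, and its error is bounded by a single change of variables.
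\end{abstract}

\section{Introduction}
In the \emph{matroid partitioning problem}, the ground set of a matroid $(E,\mathcal I)$ is to be divided into $k$ independent sets $I_1,\dots,I_k$.
Whether this can be done is decidable in polynomial time~\cite{Edm65,EdF65}.
Given weights $w:E\to\mathbb R_+$, we may also ask for the best such partition.
Here we minimize the \emph{$(\sum,\max)$-value}
\[
\sum_{i=1}^k\max_{e\in I_i}w(e).
\]
This is, for instance, the total memory of $k$ identical machines when each machine must be able to hold the largest of its jobs.

Burkard and Yao~\cite{BuY90} solved the problem greedily for a class of matroids that contains the partition matroids.
Kawase, Kimura, Makino, and Sumita~\cite{KKMS} studied nine objectives of this kind, and allowed each part to have its own matroid and weights.
For recent progress on the $(\max,\sum)$ objective, see~\cite{BLRT}.
The main theorem of~\cite{KKMS} settles the setting above, which is called the \emph{identical case}.

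\begin{theorem}[\cite{KKMS}]\label{thm:main}
In the identical case, the minimum $(\sum,\max)$-value matroid partitioning problem is strongly NP-hard, and it has a polynomial-time approximation scheme (PTAS).
\end{theorem}

We know of no proof other than theirs.
The comparisons below refer to the arXiv version of their paper, whose results on other objectives and on non-identical inputs we do not revisit.

\subsection*{Our results}
We prove Theorem~\ref{thm:main} using only two outside facts: vertex cover is NP-hard, and unweighted matroid partitioning is in P.

The reduction in~\cite{KKMS} starts from the densest $l$-subgraph problem.
It encodes the whole graph in the weights of one long cycle of parallel edges.
Large penalty weights force a choice of vertices, and the optimality of the Burkard--Yao algorithm is used to evaluate that choice.
We keep the device of a cycle of parallel edges, but encode the graph differently.
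A vertex becomes a weight level, and choosing the vertex means that one extra part reaches this level.
Each edge of the graph then becomes a separate triangle, which forces an extra part at one of its two ends.
Neither penalties nor a greedy lemma are needed, and the matroid is still graphic.

For the PTAS we follow the plan of~\cite{KKMS}: guess rounded maximum weights at a few positions, and enumerate only nonincreasing guesses.
What we simplify is the choice of positions and the analysis.
In~\cite{KKMS}, the first $\lfloor1/\varepsilon^2\rfloor$ positions are treated individually, the later ones are rounded geometric terms, and consecutive gaps are compared in three separate ranges.
We view the sorted maxima as a step function on the real line and sample it at the powers of $1+\varepsilon$.
This stretches the function horizontally by at most $1+\varepsilon$, so no gaps have to be compared.
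Approximating a monotone sequence on geometric intervals is a known idea.
It goes back at least to Birg\'e~\cite{Birge}, and similar families of guesses are used in minimum-norm optimization~\cite[Lemma~6.9]{CS}, \cite{IS}.
Table~\ref{table:compare} compares the two proofs.

\begin{table}[htb]
\caption{The two proofs of Theorem~\ref{thm:main}.}\label{table:compare}
\centering
\begin{tabular}{lll}
\hline
 & Kawase et al.~\cite{KKMS} & this paper\\ \hline
reduction from & densest $l$-subgraph & vertex cover\\
construction & one global array of weights & one triangle per edge\\
soundness & penalties and a greedy lemma & pigeonhole principle\\ \hline
guessed positions & initial segment, then geometric & geometric\\
error estimate & three ranges of indices & one integral\\
ratio & $1+15.5\varepsilon$ & $1+4\varepsilon$\\ \hline
\end{tabular}
\end{table}

\subsection*{The organization of the paper}
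Section~\ref{sec:prelim} fixes the model and shows how to meet prescribed bounds on the maximum weights.
Section~\ref{sec:main} proves the two halves of Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}
We write $[k]=\{1,\dots,k\}$.
The \emph{graphic matroid} of a multigraph has the edges as its elements and the forests as its independent sets.

\subsection{Model}
An instance consists of a matroid $(E,\mathcal I)$, accessed through an independence oracle, a weight function $w:E\to\mathbb R_+$, and a positive integer $k\le|E|$.
As in~\cite{KKMS}, a partition $(I_1,\dots,I_k)$ of $E$ is \emph{feasible} if all its parts are independent and nonempty.
We denote by $\OPT$ the least $(\sum,\max)$-value of a feasible partition, and we set $w^{\max}=\max_{e\in E}w(e)$.
We use the classical matroid partitioning algorithm in the following form.

\begin{theorem}[\cite{Edm65,EdF65}; see {\cite[Chapter~42]{Sch03}}]\label{thm:edmonds}
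Given matroids $(E,\mathcal I_1),\dots,(E,\mathcal I_k)$ by independence oracles, one can find in polynomial time a partition of $E$ into possibly empty sets $I_i\in\mathcal I_i$ $(i\in[k])$, or conclude that there is none.
\end{theorem}

\subsection{Basic properties}
A partition \emph{obeys} a vector $(t_1,\dots,t_k)$ if $w(e)\le t_i$ for all $i\in[k]$ and $e\in I_i$.
The next lemma is Theorem~\ref{thm:edmonds} together with a step that fills empty parts.

\begin{lemma}\label{lem:test}
Given $t_1\ge\dots\ge t_k$, one can find in polynomial time a feasible partition that obeys $(t_1,\dots,t_k)$, whenever one exists.
\end{lemma}
\begin{proof}
Suppose that one exists, and let $e_k,e_{k-1},\dots,e_1$ be the $k$ lightest elements, starting from the lightest.
The last $k-i+1$ parts of that partition contain at least $k-i+1$ elements of weight at most $t_i$, so $w(e_i)\le t_i$ for every $i$.

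Apply Theorem~\ref{thm:edmonds} to the matroids $\mathcal I_i=\{I\in\mathcal I : w(e)\le t_i \text{ for all } e\in I\}$.
Then, as long as some $I_i$ is empty, move $e_i$ into $I_i$.
The parts remain independent and within their bounds.
An element $e_i$ that lies in $I_i$ never moves again, so there are at most $k$ moves.
\end{proof}

If no such partition exists, the procedure reports failure after checking its output.

\section{The minimum $(\sum,\max)$-value matroid partitioning problem}\label{sec:main}
We begin with hardness and then turn to the approximation scheme.
The two proofs are independent of each other.

\subsection{Strong NP-hardness of the identical case}
A \emph{vertex cover} of a graph $G$ is a vertex set that meets every edge.
Computing the minimum size $\tau(G)$ of a vertex cover is NP-hard~\cite{Karp}.

\begin{theorem}\label{thm:hard}
The identical case is strongly NP-hard, already for graphic matroids.
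\end{theorem}
\begin{proof}
Let $G=([p],F)$ be a simple graph, which we may assume to have no isolated vertices, and put $k=p+1$.
For each edge $\{u,v\}\in F$ with $u<v$, take a triangle and replace its sides by bundles $A$, $B$, and $D$ of $p$, $p$, and $2$ parallel edges, respectively.
In this gadget,
\begin{itemize}
\item $u$ edges of $A$ and one edge $d$ of $D$ have weight $k-u$;
\item $v$ edges of $B$ have weight $k-v$;
\item the remaining edges have weight $0$.
\end{itemize}
We call the edges of positive weight \emph{heavy}.
Glue all gadgets together at one common vertex, and let $(E,\mathcal I)$ be the graphic matroid of the result.
Thus a set is independent if and only if, in each gadget, it takes at most one edge from each bundle and misses at least one bundle.

For a feasible partition and $v\in[p]$, let $N_v$ be the number of parts that contain an edge of weight at least $k-v$.
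A part of maximum weight $h\in\{0,\dots,p\}$ is counted by exactly $h$ of the numbers $N_1,\dots,N_p$.
Hence
\begin{equation}\label{eq:levels}
\sum_{i\in[k]}\max_{e\in I_i}w(e)=\sum_{v\in[p]}N_v .
\end{equation}
We have $|E|=2k|F|$, and the weights are integers of size at most $p$.
It therefore suffices to prove the following.

\begin{claim}
$\OPT=p(p+1)/2+\tau(G)$.
\end{claim}

First, take any feasible partition.
For each $v\in[p]$, some bundle contains $v$ edges of weight $k-v$.
They lie in distinct parts, so $N_v\ge v$.
We show that $C=\{v : N_v>v\}$ is a vertex cover.
Suppose that $N_u=u$ and $N_v=v$ for an edge $\{u,v\}$ with $u<v$, and consider its gadget.
Each of the $u$ parts counted by $N_u$ must contain one of the $u$ heavy edges of $A$.
Likewise, each part counted by $N_v$ contains a heavy edge of $B$.
The part containing $d$ is counted by both $N_u$ and $N_v$, so it contains a triangle, a contradiction.
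By \eqref{eq:levels}, the value of the partition is at least $p(p+1)/2+|C|\ge p(p+1)/2+\tau(G)$.

Conversely, let $C$ be a minimum vertex cover, with indicator vector $x\in\{0,1\}^p$.
In the gadget of $\{u,v\}$, put $b=v+1$ if $u\in C$, and $b=1$ otherwise.
Note that $b\ne u+1$.
Distribute $A$ over all parts except $I_{u+1}$, distribute $B$ over all parts except $I_b$, and distribute $D$ over $I_{u+1}$ and $I_b$.
Each time, give one edge to each of these parts, with the heavy edges going to the smallest indices (see Table~\ref{table:gadget}).
Every part receives two edges of each gadget, from different bundles, so the partition is feasible.

\begin{table}[htb]
\caption{The weights that each part receives from the gadget of $\{u,v\}=\{2,3\}$ when $k=5$. Left: $u\in C$. Right: $u\notin C$, and hence $v\in C$.}\label{table:gadget}
\centering
\begin{tabular}{c|ccccc}
 & $I_1$ & $I_2$ & $I_3$ & $I_4$ & $I_5$\\ \hline
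$A$ & 3 & 3 & -- & 0 & 0\\
$B$ & 2 & 2 & 2 & -- & 0\\
$D$ & -- & -- & 3 & 0 & --
\end{tabular}
\qquad\qquad
\begin{tabular}{c|ccccc}
 & $I_1$ & $I_2$ & $I_3$ & $I_4$ & $I_5$\\ \hline
$A$ & 3 & 3 & -- & 0 & 0\\
$B$ & -- & 2 & 2 & 2 & 0\\
$D$ & 3 & -- & 0 & -- & --
\end{tabular}
\end{table}

The heavy edges of $A$ lie in $I_1,\dots,I_u$.
If $u\in C$, those of $B$ lie in $I_1,\dots,I_v$, and $d\in I_{u+1}$.
Otherwise $v\in C$, those of $B$ lie in $I_2,\dots,I_{v+1}$, and $d\in I_1$.
So for every $z\in[p]$, all edges of weight $k-z$ lie in the first $z+x_z$ parts.
Since $z+x_z$ is nondecreasing in $z$, so do all heavier edges.
Thus $N_z\le z+x_z$, and by \eqref{eq:levels} the value is at most $p(p+1)/2+\tau(G)$.
\end{proof}

A forest in this construction has at most $2|F|=|E|/k$ edges, so every feasible partition consists of spanning trees.
Replacing $w$ by $p-w$ therefore recovers a corollary noted in~\cite{KKMS}: it is NP-hard to partition a multigraph into $k$ spanning trees so as to maximize the sum of their minimum weights.

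\subsection{PTAS for the identical case}
Fix a rational $\varepsilon\in(0,1]$, and put
\[
q=1+\varepsilon,\qquad L=\lceil\log_q(k/\varepsilon)\rceil,\qquad
R=\{w^{\max}q^{-j} : j=0,\dots,L\}.
\]
The smallest member of $R$ is at most $\varepsilon w^{\max}/k$.
Algorithm~\ref{alg:ptas} tries all nonincreasing vectors of bounds that take values in $R$ and are constant between consecutive powers of $q$.
The index in line~2 is at most $L$ because $k\le q^L$.

\begin{algorithm}[htb]
\caption{Search over a geometric grid}\label{alg:ptas}
\ForEach{sequence $y_0\ge y_1\ge\dots\ge y_L$ of members of $R$}{
set $t_i=y_{\lfloor\log_q i\rfloor}$ for all $i\in[k]$\;
look for a feasible partition that obeys $(t_1,\dots,t_k)$, using Lemma~\ref{lem:test}\;
}
\Return a partition of least value among those found\;
\end{algorithm}

\begin{theorem}\label{thm:ptas}
Algorithm~\ref{alg:ptas} performs at most $4(k/\varepsilon)^{2/\varepsilon}$ iterations, each in polynomial time.
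If a feasible partition exists, it returns one of value at most $(1+4\varepsilon)\OPT$.
\end{theorem}
\begin{proof}
We first count the iterations.
Each sequence is a multiset of $L+1$ members of $R$.
Since $\log_2(1+\varepsilon)\ge\varepsilon$, the number of sequences is at most
\[
\binom{2L+1}{L+1}\le 4^L\le 4(k/\varepsilon)^{\log_q4}\le 4(k/\varepsilon)^{2/\varepsilon}.
\]

Next we bound the value.
Number the parts of an optimal partition so that their maximum weights are $m_1\ge\dots\ge m_k$.
Define $f(x)=m_{\lceil x\rceil}$ for $0<x\le k$, and $f(x)=0$ for $x>k$.
Then $f$ is nonincreasing, $\int_0^\infty f(x)\,dx=\OPT$, and $w^{\max}=m_1\le\OPT$.

For $a=0,\dots,L$, let $y_a$ be the least member of $R$ that is at least $f(q^a)$.
This sequence is nonincreasing, so the algorithm tries it.
Either $y_a$ is the smallest member of $R$, or $y_a/q<f(q^a)$.
In both cases, $y_a\le qf(q^a)+\varepsilon w^{\max}/k$.
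For $i\in[k]$ and $a=\lfloor\log_q i\rfloor$ we have $i/q<q^a\le i$, and therefore
\[
m_i=f(i)\le f(q^a)\le t_i\le q\,f(i/q)+\frac{\varepsilon w^{\max}}{k}.
\]
In particular, the optimal partition obeys $(t_1,\dots,t_k)$, so line~3 finds a feasible partition that obeys it too.
As $f$ is nonincreasing, the value of this partition is at most
\[
\sum_{i\in[k]}t_i
\le q\int_0^\infty f(x/q)\,dx+\varepsilon w^{\max}
= q^2\,\OPT+\varepsilon w^{\max}
\le(1+4\varepsilon)\OPT.\qedhere
\]
\end{proof}

Theorem~\ref{thm:hard}, together with Theorem~\ref{thm:ptas} applied with $\varepsilon/4$ in place of $\varepsilon$, proves Theorem~\ref{thm:main}.

\begin{thebibliography}{99}
\bibitem{BLRT} K.~B\'erczi, S.~Liu, V.~Reis, and J.~Tarnawski.
Weighted equitability and matroid-constrained discrepancy.
arXiv:2608.13983, 2026.

\bibitem{Birge} L.~Birg\'e.
On the risk of histograms for estimating decreasing densities.
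\emph{Annals of Statistics}, 15:1013--1022, 1987.

\bibitem{BuY90} R.~E. Burkard and E.~Yao.
Constrained partitioning problems.
\emph{Discrete Applied Mathematics}, 28:21--34, 1990.

\bibitem{CS} D.~Chakrabarty and C.~Swamy.
Approximation algorithms for minimum norm and ordered optimization problems.
In \emph{Proc.\ STOC}, 2019. Full version: arXiv:1811.05022.

\bibitem{Edm65} J.~Edmonds.
Minimum partition of a matroid into independent subsets.
\emph{J.\ Res.\ Nat.\ Bur.\ Standards}, 69B:67--72, 1965.

\bibitem{EdF65} J.~Edmonds and D.~R. Fulkerson.
Transversals and matroid partition.
\emph{J.\ Res.\ Nat.\ Bur.\ Standards}, 69B:147--153, 1965.

\bibitem{IS} S.~Ibrahimpur and C.~Swamy.
Minimum-norm load balancing is (almost) as easy as minimizing makespan.
In \emph{Proc.\ ICALP}, LIPIcs 198, 81:1--81:20, 2021.

\bibitem{Karp} R.~M. Karp.
Reducibility among combinatorial problems.
In \emph{Complexity of Computer Computations}, pages 85--103. Plenum, 1972.

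\bibitem{KKMS} Y.~Kawase, K.~Kimura, K.~Makino, and H.~Sumita.
Optimal matroid partitioning problems.
In \emph{Proc.\ ISAAC}, LIPIcs 92, 51:1--51:13, 2017. Full version: arXiv:1710.00950. Journal version: \emph{Algorithmica}, 2021.

\bibitem{Sch03} A.~Schrijver.
\emph{Combinatorial Optimization: Polyhedra and Efficiency}.
Springer, 2003.
\end{thebibliography}

\end{document}
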